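\documentclass[11pt]{article}
\usepackage[utf8]{inputenc}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm,paralist,times}
\usepackage[margin=2.8cm]{geometry}
\usepackage[colorlinks=true]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{example}[theorem]{Example}
\numberwithin{equation}{section}

\newcommand{\bR}{\mathbb R}
\newcommand{\bT}{\mathbb T}
\newcommand{\bX}{\mathbb X}
\newcommand{\bP}{\mathbf P}
\newcommand{\bE}{\mathbf E}
\newcommand{\bn}{\mathbf n}
\newcommand{\be}{\mathbf e}
\newcommand{\cT}{\mathcal T}
\newcommand{\cF}{\mathcal F}
\newcommand{\era}{\mathcal E}
\newcommand{\ttt}{\mathtt t}
\newcommand{\tts}{\mathtt s}
\newcommand{\eps}{\varepsilon}
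\newcommand{\geo}[1]{[\![#1]\!]}
\newcommand{\ms}[1]{\langle #1\rangle}
\newcommand{\dGHP}{\delta_{\mathtt{GHP}}}
\newcommand{\pf}[1][]{\noindent\textbf{Proof#1.} }
\newcommand{\cqfd}{\hfill$\blacksquare$\medskip}
\newcommand{\cq}{\hfill$\square$}

\begin{document}

\title{\bf The scaling limits of random walks on trees,\\ trapped Brownian motions and mass erasure}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Take any sequence of nearest-neighbour Markov chains on finite rooted trees, and measure distances by effective resistance, in units of the Green function at the root. We prove that a subsequence converges, and we identify all possible limits. They are Brownian motions on $\bR$-trees with boundary, delayed by a field of exponential traps. No assumption is made on the trees or on the jump rates. The parameters of the limits, which we call trapped trees, form a compact metric space in which simple random walks are dense, and walks converge if and only if their parameters do. This extends to trees the compactness and continuity theorems for Krein strings.

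Next, we show that for measured trees with tight heights, convergence of the Brownian motions is equivalent to convergence in the sense of mass erasure, as introduced by Duquesne and Winkel. In particular, Gromov--Prokhorov convergence of trees implies convergence of their walks, without any local compactness.

Finally, we obtain invariance principles for walks on Galton--Watson forests without the Grey condition, on uniform trees with given degrees, and on random recursive trees.
\end{abstract}

Random walks on trees have served as a model of anomalous diffusion since the work of Kesten \cite{Kes} in the 1980s. Aldous \cite{Al2} asked for a diffusion on the continuum random tree describing their scaling limit. It was constructed by Krebs \cite{Kre}, and the convergence was proved by Croydon \cite{Cr08,Cr10}; see also \cite{AEW}. General invariance principles are due to Athreya, L\"ohr and Winter \cite{ALW} for trees and to Croydon \cite{Cr18} for resistance metric spaces. They give sufficient conditions, and they require a limit space whose closed balls are compact. Natural examples fall outside this framework. L\'evy trees are not locally compact when the Grey condition fails. Random recursive trees have no Gromov--Prokhorov limit at the scale on which the walk moves. On a comb, each tooth is negligible, but together the teeth make the limiting motion along the backbone non-Markovian.

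On the half-line the picture is complete. Generalised diffusions are parametrised by Krein strings, strings form a compact space, and the process and its string depend continuously on each other; see Stone \cite{Sto}, Kasahara \cite{Kas} and Kotani and Watanabe \cite{KW}. Thus one knows all scaling limits of birth-and-death chains in their natural scale, and exactly when each of them occurs. In the present paper we prove the corresponding theorem for arbitrary trees.

Our starting point is the work of Duquesne and Winkel \cite{DW}, extended to infinite measures by Gl\"uckstad \cite{Gl}. They approximate a measured $\bR$-tree by erasing its fringe subtrees of small mass, and they complete the resulting space by allowing mass at infinity. We erase the tree according to the law of the walk at an exponential time, instead of the speed measure. The equation satisfied by this law bounds the size of the erased trees, which makes compactness automatic. The erased part is not forgotten: in the limit it leaves a mark at each point of the tree, the depth of a trap.

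Several ingredients have precedents. Brownian motions on the line time-changed by a field of subordinators were introduced by Ben Arous, Cabezas, \v Cern\'y and Royfman \cite{BCCR}, who classified the scaling limits of walks on $\mathbb Z$ among i.i.d.\ traps; see \cite{BCF} for backbones of critical trees, and \cite{CHK}, where an extension to trees is suggested. Describing a possibly infinite measure through an equilibrium potential is an idea of Dal Maso and Garroni \cite{DMG} in the homogenisation of perforated domains. Processes on the boundary of a fixed infinite tree were studied by Kigami \cite{Kig}. Towsner \cite{Tow} obtained abstract subsequential limits of reversible chains under a bound on the trace of the semigroup. Here the tree varies, no bound is assumed, and the limits are explicit.

\smallskip
\noindent\textbf{Structure of this article.} Section \ref{sec:main} contains the definitions and the results. Section \ref{sec:pot} develops potential theory on a fixed trapped tree, and Section \ref{sec:space} proves compactness. In Section \ref{sec:proc} we construct the processes and prove the continuity theorem. Section \ref{sec:era} makes the connection with mass erasure, and Section \ref{sec:appl} treats random trees.

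\section{Main definitions and statements of results}\label{sec:main}

All $\bR$-trees $(T,d,\rho)$ are rooted, complete and separable. We write $T^*=T\cup\partial T$ for the bordification of $T$ \cite[Thm 2.13]{DW}. This is the Polish space obtained by adding one point at the end of each infinite geodesic from $\rho$. For $x,y\in T^*$, we write $|x|=d(\rho,x)\in[0,\infty]$ for the height, $\geo{\rho,x}$ for the ancestral line, $x\wedge y$ for the most recent common ancestor, and $\theta_x=\{y\in T^*:x\in\geo{\rho,y}\}$ for the fringe subtree. Integrals in $dy$ are taken against the length measure.

A \emph{subtree} is a closed connected subset containing $\rho$. It is of \emph{finite type} if it is spanned by finitely many points of $T$. The projection of $T^*$ onto a subtree $\ttt$ is denoted by $\pi_\ttt$, and the image of a measure $\nu$ by $\pi_\ttt\nu$. The total mass of $\nu$ is $\ms\nu$. Finally, $\be_\lambda$ is an exponential variable of rate $\lambda$, independent of everything else, and $\be=\be_1$.

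Let $X$ be an irreducible continuous-time nearest-neighbour Markov chain on a finite tree, started from the root, with jump rates $q(x,y)$. It has a reversible measure $\mu$. We turn the graph into an $\bR$-tree by giving the edge $xy$ its resistance $1/(\mu(x)q(x,y))$ as a length. For a simple random walk, $d$ is a multiple of the graph distance. The measure $\mu$ is unique up to a factor, and we say that the chain is \emph{normalised} if $\mu(\rho)=\bP(X_\be=\rho)$. In that case, let $\nu$ be the law of $X_\be$, and let $u(x)$ be the probability that the chain started from $x$ hits $\rho$ before time $\be$. The resolvent equation gives $\nu=u\mu$ and
\begin{equation}\label{eq:u}
u(x)=1-\int_{\geo{\rho,x}}\nu(\theta_y)\,dy .
\end{equation}
Since $u\ge0$, the set $\{y:\nu(\theta_y)\ge h\}$ has height at most $1/h$, and it clearly has at most $1/h$ leaves. These bounds hold for every chain. They suggest the following definition.

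\begin{definition}\label{def:trapped}
A \emph{trapped tree} $\cT=(T,d,\rho,\bn)$ is an $\bR$-tree with a finite measure $\bn(dx,ds)$ on $T^*\times[0,1]$, whose first marginal $\nu$ satisfies the following conditions.
\begin{compactenum}
\item[$(a)$] The function $u$ defined by \eqref{eq:u} is nonnegative on $T^*$.
\item[$(b)$] We have $s=1$, $\bn$-a.e.\ on $\{u=0\}\times[0,1]$.
\end{compactenum}
We set $m(dx,ds)=\bn(dx,ds)/u(x)$ on $\{u>0\}\times[0,1]$. Two trapped trees are identified if their restrictions to the closed spans of the supports of $\nu$ are related by an isometry preserving $\rho$ and $\bn$. The set of classes is denoted by $\bX$. We say that $\cT$ is \emph{nonzero} if $\nu\ne0$, and \emph{elementary} if $T$ is of finite type and $u>0$ everywhere.\cq
\end{definition}

An elementary tree is determined by $(T,m)$, and $m$ can be any finite measure on $T\times[0,1]$ (Lemma \ref{lem:elem}). A chain as above corresponds to $m=\mu\otimes\delta_0$, and it is normalised iff $\ms\nu=1$. For $\lambda>0$ we set
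\[
\phi_s(\lambda)=\frac{\lambda}{1-s+\lambda s}\qquad\text{and}\qquad m_\lambda(dx)=\int_{[0,1]}\phi_s(\lambda)\,m(dx,ds),
\]
so that $m_1$ is the first marginal of $m$.

A function has \emph{finite energy} if $f(x)=f(\rho)+\int_{\geo{\rho,x}}f'(y)\,dy$ with $f'\in L^2(dy)$. We shall see that this also defines $f$ at $\nu$-almost every point of $\partial T$. Let $\cF$ be the space of functions of finite energy that belong to $L^2(m_1)$ and vanish $\nu$-a.e.\ on $\{u=0\}$. We set
\[
Q_\lambda(f)=\int f'(y)^2\,dy+\int f^2\,dm_\lambda\qquad\text{and}\qquad Y(\lambda)=\min\{Q_\lambda(f):f\in\cF,\ f(\rho)=1\},
\]
and we call $Y$ the \emph{admittance} of $\cT$. By Lemma \ref{lem:forms}, $Y(1)=\ms\nu$ and there is a unique finite measure $\eta$ on $[0,1]$ such that
\begin{equation}\label{eq:eta}
Y(\lambda)=\int\phi_s(\lambda)\,\eta(ds),\qquad\lambda>0 .
\end{equation}
This allows us to replace a fringe subtree by an equivalent family of marks.

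\begin{definition}\label{def:trace}
Let $\cT$ be a trapped tree.
\begin{compactenum}
\item[$(a)$] Let $\ttt\subset\{u>0\}$ be a subtree of finite type. Each component $C$ of $T^*\setminus\ttt$ is attached to a point $\sigma_C\in\ttt$. Rooted at $\sigma_C$ and equipped with $\bn|_{C}/u(\sigma_C)$, it is a trapped tree. Let $Y_C$ and $\eta_C$ be the corresponding objects in \eqref{eq:eta}. The \emph{trace} of $\cT$ on $\ttt$ is the elementary tree $(\ttt,m[\ttt])$, where
\[
m[\ttt]=m|_{\ttt\times[0,1]}+\sum_C\delta_{\sigma_C}\otimes\eta_C .
\]
\item[$(b)$] Let $\chi(x)=u(x)\nu(\theta_x)$. For $h>0$, the \emph{$h$-erasure} $\cT_h$ is the trace of $\cT$ on
\[
T_h=\{\rho\}\cup\{x:\chi(x)\ge h\},
\]
which is of finite type (Lemma \ref{lem:erased}). We write $\pi_h=\pi_{T_h}$.
\item[$(c)$] Let $\dGHP$ be the rooted Gromov--Hausdorff--Prokhorov distance between the pairs $(\ttt,m)$, where Prokhorov distances are computed on the product of the ambient space with $[0,1]$. We set
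\[
\delta(\cT,\cT')=\sum_{p\ge1}2^{-p}\big(1\wedge\dGHP(\cT_{1/p},\cT'_{1/p})\big).\tag*{$\square$}
\]
\end{compactenum}
\end{definition}

Objects attached to the $n$-th term of a sequence carry a superscript $n$. Our first result describes the space $\bX$.

\begin{theorem}\label{thm:space}
The following holds true.
\begin{compactenum}
\item[$(i)$] $\delta$ is a distance on $\bX$, and $\delta(\cT^n,\cT)\to0$ iff $\dGHP(\cT^n_h,\cT_h)\to0$ for all $h>0$.
\item[$(ii)$] The function $\cT\mapsto\ms\nu$ is continuous, and $\{\cT\in\bX:\ms\nu\le M\}$ is compact for every $M$.
\item[$(iii)$] The trapped trees of simple random walks on finite trees, with constant total jump rate, are dense in $\bX$.
\end{compactenum}
\end{theorem}
\noindent We prove this in Section \ref{sec:compact}.

\smallskip
We next define the processes. Brownian motion $B$ on a tree of finite type is the diffusion with Dirichlet form $\int f'^2\,dy$ on $L^2(dy)$, started from $\rho$. It has jointly continuous occupation densities $L_r(x)$ with respect to $dy$. On the one-point tree we set $B\equiv\rho$ and $L_r(\rho)=r$.

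\begin{definition}\label{def:process}
Let $\cT$ be nonzero and elementary. Given $B$, let $(A_r)_{r\ge0}$ be a nondecreasing right-continuous process with values in $[0,\infty]$, with $A_0=0$ and independent increments, such that
\begin{equation}\label{eq:clock}
\bE\big[e^{-\lambda A_r}\,\big|\,B\big]=\exp\Big(-\int L_r(x)\,m_\lambda(dx)\Big),\qquad\lambda>0 .
\end{equation}
We set $\tau_t=\inf\{r:A_r>t\}$, $X_t=B_{\tau_t}$ and $\ell_t=L_{\tau_t}(\rho)$. We call $X$ the \emph{trapped Brownian motion} of $\cT$, and $\ell$ its \emph{local time at the root}.

For a general nonzero $\cT$, the pair $(X,\ell)$ is the $T^*\times\bR_+$-valued process such that $(\pi_h(X),\ell)$ is the above pair for $\cT_h$, for every $h>0$, and $X_t=\lim_{h\to0}\pi_h(X_t)$. It is constructed in Section \ref{sec:constr}.\cq
\end{definition}

Formula \eqref{eq:clock} has a simple meaning. The part of $m$ with $s=0$ is a speed measure. For $s>0$, the point $(x,s)$ is a trap. It is entered at rate $s^{-1}m(dx,ds)$ per unit of local time at $x$, and it holds the particle for an exponential time of mean $s/(1-s)$, which is infinite if $s=1$. For a chain on a finite tree, $X$ is the chain itself and $\ell_t=\mu(\rho)^{-1}\int_0^t\mathbf 1_{\{X_r=\rho\}}dr$.

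\begin{example}\label{ex:traps}
\textbf{(a)} Attach to a point $x$ of a tree $N$ edges of length $sN/w$, each with a mass $w/((1-s)N)$ at its tip. Their total admittance is $w\phi_s(\lambda)$. As $N\to\infty$ they disappear from every $T_h$, and leave the term $w\delta_{(x,s)}$ in $m$.

\noindent\textbf{(b)} Let $T=\bR$, $\rho=0$ and $\bn=e^{-|x|}dx\otimes ds/(\pi\sqrt{s(1-s)})$. Then $u(x)=e^{-|x|}$ and $m_\lambda=\sqrt\lambda\,dx$. Hence $A$ is a $\frac12$-stable subordinator independent of $B$, and $X$ is the fractional kinetics process seen on the backbone of the comb.

\noindent\textbf{(c)} Points where $u=0$ account for absorption. Brownian motion on $[0,1]$, reflected at $0$ and absorbed at $1$, corresponds to $u(x)=\sinh(1-x)/\sinh1$ and $\bn=u(x)dx\otimes\delta_0+\delta_{(1,1)}/\sinh1$.\cq
\end{example}

We use two notions of convergence for walks on varying trees. For the first, we denote by $L^0$ the space of measurable paths in a given Polish space, with the topology of convergence in measure on bounded time intervals. The second involves neither embeddings nor erasure. Let $(X^{(i)},\ell^{(i)},\be^{(i)})$, $i\ge1$, be independent copies of $(X,\ell,\be)$, and let $\xi_i$ and $l_i$ be the values of $X^{(i)}$ and $\ell^{(i)}$ at time $\be^{(i)}$. The \emph{overlap array} of $\cT$ is
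\[
\mathcal R=\Big(\big(\be^{(i)},l_i\big)_{i\ge1},\ \big(|\xi_i\wedge\xi_j|\big)_{1\le i<j}\Big).
\]
It records the heights at which independent walkers are found to have separated. The following is our main result.

\begin{theorem}\label{thm:cont}
Let $\cT$ and $\cT^n$, $n\ge1$, be nonzero trapped trees. The following assertions are equivalent.
\begin{compactenum}
\item[$(a)$] $\delta(\cT^n,\cT)\to0$.
\item[$(b)$] For every $h>0$, the trees $T_h$ and $T^n_h$ embed isometrically into one compact metric space, in which $\rho^n\to\rho$, $T^n_h\to T_h$ in the Hausdorff sense, and $(\pi_h(X^n),\ell^n)\to(\pi_h(X),\ell)$ in law in $L^0$.
\item[$(c)$] $\mathcal R^n\to\mathcal R$ in law.
\end{compactenum}
In that case, the convergence in $(b)$ can be taken to hold also for finite-dimensional marginals, at all times outside a countable set. If moreover $\int_{U\times[0,1]}s^{-1}dm[T_h]=\infty$ for every nonempty open $U\subset T_h$, then $\pi_h(X)$ is continuous and $\pi_h(X^n)$ converges to it in law in the Skorokhod topology.
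\end{theorem}
\noindent We prove this in Section \ref{sec:pfcont}. Together, the two theorems classify the scaling limits.

\begin{corollary}\label{cor:class}
Every sequence of normalised nearest-neighbour Markov chains on finite rooted trees has a subsequence that converges, in the senses $(b)$ and $(c)$, to the trapped Brownian motion of some $\cT\in\bX$ with $\ms\nu=1$. Every such $\cT$ arises as the limit of a sequence of simple random walks, and distinct trapped trees have overlap arrays with distinct laws.
\end{corollary}

The overlaps also tell us when traps appear. We say that $\cT$ is \emph{trap-free} if $s=0$, $m$-a.e.

\begin{proposition}\label{prop:UI}
Let $\cT^n$ be trap-free and converge to a nonzero $\cT$. Then $\cT$ is trap-free iff the variables $|\xi^n_1\wedge\xi^n_2|$ are uniformly integrable.
\end{proposition}

\begin{remark}\label{rem:scope}
\textbf{(a)} The time scale of the chains is arbitrary. Once it is chosen, the normalisation fixes the unit of length as the Green function at the root. Our classification concerns this scale. It does not describe the motion inside a trap, nor limits under another metric, such as the linear escape of a biased walk in the graph distance.

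\noindent\textbf{(b)} Convergence in $L^0$ cannot be replaced by Skorokhod convergence in general. For instance, a vertex of vanishing mass lying between two heavy vertices is visited at each crossing, while the limit jumps over it. Without the projections $\pi_h$ there may be no convergence at all, as in Example \ref{ex:traps}~(a).\cq
\end{remark}

We now turn to mass erasure and recall some notation from \cite{DW}. The space $\bT$ consists of the classes of $\bR$-trees with a finite measure $\mu$ on $T$, and $\bT^*\supset\bT$ consists of those with a finite measure on $T^*$ having no atom on $\partial T$. In both cases the tree is spanned by the support of $\mu$. The mass-erased tree is $T_{\mu,h}=\{\rho\}\cup\{x:\mu(\theta_x)\ge h\}$, and $\era_h\mu$ is the measure such that $\era_h\mu(\theta_x)=(\mu(\theta_x)-h)_+$ for all $x$. One says that $\mu^n\to\mu$ \emph{in the sense of mass erasure} if $\era_h\mu^n\to\era_h\mu$ in the Gromov--Prokhorov sense for all $h>0$. The \emph{height measure} of $\mu$ is its image under $x\mapsto|x|$.

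\begin{definition}\label{def:speed}
We call $\mu\in\bT^*$ a \emph{speed measure} if its tree carries a trapped tree with $\nu(\{u=0\})=0$ and $m=\mu\otimes\delta_0$. This trapped tree is then unique (Section \ref{sec:era}), and we denote it by $\cT(\mu)$. We call its process the \emph{Brownian motion with speed measure} $\mu$, and we set
\[
\Delta_h(\mu)=\int\Big(1-\frac{u(x)}{u(\pi_{T_{\mu,h}}x)}\Big)\,\mu(dx).\tag*{$\square$}
\]
\end{definition}

For a chain, the integrand is the probability that the walk started from $x$ fails to reach $T_{\mu,h}$ before time $\be$.

\begin{theorem}\label{thm:era}
The following holds true.
\begin{compactenum}
\item[$(i)$] Let speed measures $\mu^n$ converge to $\mu\in\bT^*$ in the sense of mass erasure. Then $\mu$ is a speed measure and $\cT(\mu^n)\to\cT(\mu)$ iff
\begin{equation}\label{eq:NT}
\lim_{h\to0}\limsup_{n\to\infty}\Delta_h(\mu^n)=0 .
\end{equation}
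\item[$(ii)$] Every $\mu\in\bT$ is a speed measure, and so is every $\mu\in\bT^*$ with $\int\mu(\theta_y)^2dy<\infty$. For every speed measure,
\begin{equation}\label{eq:bounds}
\Delta_h(\mu)\le\min\Big(\int\big(1\wedge h|x|\big)\,\mu(dx),\ \int\mathbf 1_{\{\mu(\theta_y)<h\}}\,\mu(\theta_y)^2\,dy\Big).
\end{equation}
\item[$(iii)$] Let $\mu,\mu^n\in\bT$, and suppose that the height measures of the $\mu^n$ are bounded and tight on $\bR_+$. Then $\cT(\mu^n)\to\cT(\mu)$ iff $\mu^n\to\mu$ in the sense of mass erasure.
\item[$(iv)$] Let $\mu^n\to\mu\ne0$ in $\bT$ in the Gromov--Prokhorov sense. Then $\cT(\mu^n)\to\cT(\mu)$. Moreover, the whole trees embed isometrically into one Polish space in which $X^n\to X$ in law in $L^0$.
\end{compactenum}
\end{theorem}
\noindent We prove this in Section \ref{sec:era}.

\smallskip
By $(iii)$ and Theorem \ref{thm:cont}, under tight heights mass erasure is exactly the topology of convergence of the Brownian motions. Part $(iv)$ may be compared with \cite[Thm 1(ii)]{ALW}, which gives convergence of finite-dimensional marginals when the diameters are bounded and the limit is compact. We conclude with three applications, stated in more detail in Section \ref{sec:appl}.

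\begin{theorem}\label{thm:appl}
In each of the following cases, $\mu$ is a.s.\ a nonzero speed measure and $\cT(\mu^n)\to\cT(\mu)$ in law in $\bX$.
\begin{compactenum}
\item[$(i)$] The $\mu^n$ are the Galton--Watson forests of the invariance principle \cite[Thm 5.20]{DW}, and $\mu$ is the limiting L\'evy forest. It may be non-compact, or of bounded variation.
\item[$(ii)$] The $\mu^n$ are uniform trees with given degrees, and $\mu$ is the limiting inhomogeneous continuum random tree of \cite[Thm 1.1]{BR}, compact or not.
\item[$(iii)$] $\mu^n$ is the uniform probability on the random recursive tree with $n$ vertices and unit edge lengths, and $\mu$ is the stick-breaking measure on the boundary of the Ulam--Harris tree.
\end{compactenum}
\end{theorem}

By Skorokhod's representation theorem, the trees can then be coupled so that the conditional laws of the walks converge a.s., in the senses of Theorem \ref{thm:cont}.

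\section{Potential theory on a fixed trapped tree}\label{sec:pot}

\subsection{Energy forms and admittance}

We have $1\wedge\lambda\le\phi_s(\lambda)\le1\vee\lambda$. The functions $s\mapsto\phi_s(\lambda)$, for rational $\lambda>1$, span a dense subspace of $C([0,1])$, as one sees by differentiating at $\lambda=1$. Therefore \emph{$m$ is determined by the measures $m_\lambda$, $\lambda>1$.}

By Fubini's theorem and \eqref{eq:u},
\begin{equation}\label{eq:energy}
\int\nu(\theta_y)^2\,dy=\iint|x\wedge x'|\,\nu(dx)\nu(dx')=\int(1-u)\,d\nu\le\ms\nu .
\end{equation}
If $f$ has finite energy, the Cauchy--Schwarz inequality then gives $\int\nu(dx)\int_{\geo{\rho,x}}|f'|\,dy\le\ms\nu^{1/2}\|f'\|_2$. So $f$ is defined $\nu$-a.e., it is $\nu$-integrable, and
\begin{equation}\label{eq:ibp}
\int f\,d\nu=\ms\nu f(\rho)+\int f'(y)\,\nu(\theta_y)\,dy .
\end{equation}
The same identity holds for any measure bounded by a multiple of $\nu$, and for any finite signed measure on a tree of finite type.

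\begin{lemma}\label{lem:forms}
Let $\cT$ be a trapped tree and let $\lambda>0$.
\begin{compactenum}
\item[$(i)$] The minimum $Y(\lambda)$ is attained at a unique $u_\lambda\in\cF$. The pair $(u_\lambda,Y(\lambda))$ is characterised by $u_\lambda(\rho)=1$ and
\begin{equation}\label{eq:EL}
Q_\lambda(u_\lambda,f)=Y(\lambda)f(\rho),\qquad f\in\cF .
\end{equation}
Moreover, $u_1=u$ and $Y(1)=\ms\nu$.
\item[$(ii)$] There is a unique finite measure $\eta$ satisfying \eqref{eq:eta}.
\end{compactenum}
\end{lemma}
\pf If $\nu=0$, then $u_\lambda=1$ and $Y=0$. Suppose that $\nu\ne0$. We have $u'(y)=-\nu(\theta_y)$, and $um_1=\nu$ on $\{u>0\}$. Thus $u\in\cF$ by \eqref{eq:energy}, and \eqref{eq:ibp} gives $Q_1(u,f)=\ms\nu f(\rho)$ for all $f\in\cF$. In particular $f\mapsto f(\rho)$ is continuous for $Q_1$. A $Q_1$-Cauchy sequence therefore converges in $L^1(\nu)$ to a function of finite energy, and it follows that $(\cF,Q_1)$ is a Hilbert space. The forms $Q_\lambda$ define equivalent norms, which proves $(i)$.

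Let us prove $(ii)$. For every real number $z$,
\[
\phi_s(\lambda)z^2=\min\big\{a^2+\lambda b^2:\ \sqrt s\,a+\sqrt{1-s}\,b=z\big\}.
\]
Let $\mathcal H$ be the space of triples $v=(f,a,b)$ in $\cF\times L^2(m)\times L^2(m)$ such that $f=\sqrt s\,a+\sqrt{1-s}\,b$, $m$-a.e. We set $\|v\|^2=\int f'^2dy+\int(a^2+b^2)\,dm$. This is at least $Q_1(f)$, so $\mathcal H$ is a Hilbert space. There are a vector $k\in\mathcal H$ and a self-adjoint operator $0\le N\le1$ such that $(v,k)=f(\rho)$ and $(v,Nv)=\int b^2dm$. Then $Y(\lambda)$ is the minimum of $(v,(1+(\lambda-1)N)v)$ under the constraint $(v,k)=1$. By the spectral theorem, there is a nonzero finite measure $\beta$ such that
\[
\frac1{Y(\lambda)}=\big(k,(1+(\lambda-1)N)^{-1}k\big)=\int_{[0,1]}\frac{\beta(dr)}{1-r+\lambda r}.
\]
So $1/Y$ is a Stieltjes function, and $Y$ is a complete Bernstein function by \cite[Thm 7.3]{SSV}. This means that $Y(\lambda)=c_0+c_1\lambda+\int_{(0,\infty)}\frac{\lambda}{\lambda+t}\,\varsigma(dt)$ with $c_0,c_1\ge0$ and $\int(1+t)^{-1}\varsigma(dt)<\infty$. The change of variables $t=(1-s)/s$ gives \eqref{eq:eta}. Uniqueness follows from the density noted above.\cqfd

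\begin{lemma}\label{lem:elem}
Let $\ttt$ be a tree of finite type and let $m$ be a finite measure on $\ttt\times[0,1]$. There is a unique elementary trapped tree on $\ttt$ with this measure $m$. For $\lambda>0$, set $\nu_\lambda=u_\lambda m_\lambda$. Then $0<u_\lambda\le1$,
\begin{equation}\label{eq:int}
\ms{\nu_\lambda}=Y(\lambda),\qquad u_\lambda'(y)=-\nu_\lambda(\theta_y)\qquad\text{and}\qquad u_\lambda(x)=1-\int|x\wedge y|\,\nu_\lambda(dy).
\end{equation}
The function $u_\lambda$ is the only continuous solution $v$ of $v(x)=1-\int|x\wedge y|\,v(y)\,m_\lambda(dy)$. Each of $\nu_\lambda$ and $(u_\lambda,Y(\lambda))$ determines $m_\lambda$.
\end{lemma}
\pf Let $u_\lambda$ minimise $Q_\lambda$ among all functions of finite energy with $f(\rho)=1$. Truncation shows that $0\le u_\lambda\le1$. By \eqref{eq:ibp} for $\nu_\lambda$, the Euler--Lagrange equation is equivalent to \eqref{eq:int}. In the same way, any continuous solution $v$ satisfies the Euler--Lagrange equation, so $v=u_\lambda$. By \eqref{eq:int}, $u_\lambda$ is nonincreasing along ancestral lines. Hence $-u'_\lambda\le\ms{m_\lambda}u_\lambda$ and $u_\lambda(x)\ge e^{-\ms{m_\lambda}|x|}>0$. So $\bn=u_1m$ is an elementary tree, and it is the only one by Lemma \ref{lem:forms}~$(i)$. Finally, $(u_\lambda,Y(\lambda))$ determines $\nu_\lambda$ by \eqref{eq:ibp}, $\nu_\lambda$ determines $u_\lambda$ by \eqref{eq:int}, and $m_\lambda=\nu_\lambda/u_\lambda$.\cqfd

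\subsection{Traces and projective limits}

\begin{lemma}\label{lem:trace}
Let $\cT$ be a trapped tree and let $\ttt\subset\{u>0\}$ be a subtree of finite type.
\begin{compactenum}
\item[$(i)$] We have $u\,m[\ttt]_1=\pi_\ttt\nu$, and $m[\ttt]$ is finite.
\item[$(ii)$] The trace on $\ttt$ has admittance $Y$ and minimisers $u_\lambda|_\ttt$. Its own trace on a subtree $\tts\subset\ttt$ is $(\tts,m[\tts])$.
\item[$(iii)$] If $\cT$ is elementary, then $u_\lambda\,m[\ttt]_\lambda=\pi_\ttt\nu_\lambda$ for all $\lambda>0$, and $u^\lambda\le u_\lambda\le u$ for all $\lambda\ge1$.
\end{compactenum}
\end{lemma}
\pf For the trapped tree carried by a component $C$, the function \eqref{eq:u} is $u/u(\sigma_C)$. So its measure $m$ is the restriction of $m$ to $C$, and $\ms{\eta_C}=Y_C(1)=\nu(C)/u(\sigma_C)$. As $u$ is bounded below on $\ttt$, this proves $(i)$.

Let $g$ have finite energy on $\ttt$. Minimising separately in each component, we get
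\[
\min\{Q_\lambda(f):f\in\cF,\ f|_\ttt=g\}=\int_\ttt g'^2\,dy+\int_\ttt g^2\,dm_\lambda+\sum_Cg(\sigma_C)^2\,Y_C(\lambda).
\]
The right-hand side is the form of the trace. Since these forms determine the measures $m[\ttt]_\lambda$, and hence $m[\ttt]$, we obtain $(ii)$.

By $(ii)$ and \eqref{eq:int}, the measures $u_\lambda m[\ttt]_\lambda$ and $\pi_\ttt\nu_\lambda$ have the same total mass, and both give mass $-u_\lambda'(y)$ to $\theta_y$ for a.e.\ $y\in\ttt$. By \eqref{eq:ibp} they are equal. Taking $\ttt=\geo{\rho,y}$, we get $\nu_\lambda(\theta_y)/u_\lambda(y)=m[\ttt]_\lambda(\{y\})$. For $\lambda\ge1$ this lies between $m[\ttt]_1(\{y\})$ and $\lambda\,m[\ttt]_1(\{y\})$. Thus $-u'/u\le-u_\lambda'/u_\lambda\le-\lambda u'/u$, which we integrate to complete the proof.\cqfd

The next result is the core of the classification. It shows that the marks carried by larger and larger finite subtrees settle down to a field of traps, and that nothing else remains in the limit.

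\begin{proposition}\label{prop:proj}
Let $(\ttt_p)$ be an increasing sequence of subtrees of finite type of an $\bR$-tree $T$, with dense union. Let $(\ttt_p,m^p)$ be elementary trees, each of which is the trace of the next. Then there is a unique trapped tree $(T,d,\rho,\bn)$ such that $\ttt_p\subset\{u>0\}$ and $m[\ttt_p]=m^p$ for all $p$. If $\nu(\{u=0\})=0$, then $u\,m^p\to\bn$ weakly on $T^*\times[0,1]$.
\end{proposition}
\pf In this proof $\pi_p=\pi_{\ttt_p}$. For every $x\in T^*$, the points $\pi_px$ increase to $x$ along its ancestral line. Fix $\lambda\ge1$. By Lemma \ref{lem:trace}, the trees $(\ttt_p,m^p)$ have a common admittance $Y$, their minimisers are restrictions of one function $u_\lambda$, and the measures $\nu^p_\lambda=u_\lambda m^p_\lambda$ are consistent under projections. By Kolmogorov's theorem (see \cite[Prop.~3.9]{DW}), there is a measure $\nu_\lambda$ on $T^*$ with $\pi_p\nu_\lambda=\nu_\lambda^p$ for all $p$. We extend $u_\lambda$ to $T^*$ by
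\[
u_\lambda(x)=\lim_{p\to\infty}u_\lambda(\pi_px)=1-\int_{\geo{\rho,x}}\nu_\lambda(\theta_y)\,dy ,
\]
and we set $\nu=\nu_1$ and $u=u_1$. By Lemma \ref{lem:trace}~$(iii)$, $0\le u^\lambda\le u_\lambda\le u$, and therefore $\nu_\lambda\le\lambda\nu$.

Write $m^p(dx,ds)=m^p_1(dx)\kappa_p(x,ds)$, where $\kappa_p$ is a probability kernel. The functions
\[
\frac{d\nu^p_\lambda}{d\nu^p_1}(\pi_px)=\frac{u_\lambda(\pi_px)}{u(\pi_px)}\int\phi_s(\lambda)\,\kappa_p(\pi_px,ds)
\]
form a bounded martingale under $\nu$, and the maps $\pi_p$ generate the Borel sigma-field. So they converge $\nu$-a.e.\ to $d\nu_\lambda/d\nu$. On $\{u>0\}$, the ratio in front converges to $u_\lambda(x)/u(x)$, which is positive because $u_\lambda\ge u^\lambda$. Hence, for $\nu$-a.e.\ $x\in\{u>0\}$, the integrals converge for all rational $\lambda>1$. It follows that $\kappa_p(\pi_px,\cdot)$ converges weakly to a probability measure $\kappa(x,\cdot)$. We set $\kappa(x,\cdot)=\delta_1$ on $\{u=0\}$, and $\bn(dx,ds)=\nu(dx)\kappa(x,ds)$. This is a trapped tree, and
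\[
\nu_\lambda=u_\lambda m_\lambda\quad\text{on }\{u>0\}.
\]
The last assertion of the proposition holds for this $\bn$ by dominated convergence.

Let us compute its traces. Since $0\le u_\lambda\le u$ and $|u'_\lambda|\le\lambda|u'|$, we have $u_\lambda\in\cF$. Any $f\in\cF$ vanishes $\nu_\lambda$-a.e.\ on $\{u=0\}$. So \eqref{eq:ibp} for $\nu_\lambda$ gives
\[
Q_\lambda(u_\lambda,f)=-\int f'(y)\,\nu_\lambda(\theta_y)\,dy+\int f\,d\nu_\lambda=Y(\lambda)f(\rho).
\]
By Lemma \ref{lem:forms}~$(i)$, $u_\lambda$ and $Y(\lambda)$ are the minimiser and the admittance of $\bn$. Lemmas \ref{lem:trace}~$(ii)$ and \ref{lem:elem} then give $m[\ttt_p]_\lambda=m^p_\lambda$ for all $\lambda\ge1$. Thus $m[\ttt_p]=m^p$.

It remains to prove uniqueness. Let $\tilde\bn$ have the same traces. By Lemma \ref{lem:trace}, it has the same $\nu$, hence the same $u$ and $\cF$, and it has the same $u_\lambda$ and $Y$. Let $g$ be a Lipschitz function on $\ttt_p$. Then $f=u\cdot(g\circ\pi_p)$ belongs to $\cF$, and \eqref{eq:EL} gives
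\[
\int(g\circ\pi_p)\,uu_\lambda\,dm_\lambda=\int(g\circ\pi_p)\,uu_\lambda\,d\tilde m_\lambda .
\]
So the finite measures $uu_\lambda m_\lambda$ and $uu_\lambda\tilde m_\lambda$ are equal. As $u_\lambda>0$ on $\{u>0\}$, we get $m=\tilde m$. On $\{u=0\}$ the marks are fixed by Definition \ref{def:trapped}~$(b)$.\cqfd

\section{The space of trapped trees}\label{sec:space}

\subsection{Erased subtrees and continuity of traces}

\begin{lemma}\label{lem:erased}
Let $\cT$ be a trapped tree and let $h>0$.
\begin{compactenum}
\item[$(i)$] $T_h$ is a subtree of finite type, with at most $\ms\nu/h$ leaves and height at most $1/h$. On $T_h$ we have $1/u\le1\vee(\ms\nu/h)$.
\item[$(ii)$] The union of the $T_h$ is dense in the span of the support of $\nu$.
\item[$(iii)$] If $T_h\subset\ttt$, then $\cT_h$ is also the $h$-erasure of the trace of $\cT$ on $\ttt$.
\end{compactenum}
\end{lemma}
\pf The function $\chi$ is nonincreasing and left-continuous along ancestral lines, so $T_h$ is a subtree. It is contained in $T_{\nu,h}$, whose height is at most $1/h$ by \eqref{eq:u}, and which is of finite type with at most $\ms\nu/h$ leaves by \cite[Lem.~3.12]{DW}. As $\chi\le\ms\nu u$, we get $(i)$. If $y$ is a strict ancestor of a point of the support of $\nu$, then $\nu(\theta_x)>0$ for some strict descendant $x$ of $y$. Hence $u(y)\ge d(x,y)\nu(\theta_x)>0$ and $\chi(y)>0$, which proves $(ii)$. By Lemma \ref{lem:trace}, the trace on $\ttt$ has the same function $\chi$ on $\ttt$, and $(iii)$ follows.\cqfd

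We say that elementary trees $(\ttt^n,m^n)$ \emph{converge to $(\ttt,m)$ in $Z$} if they are isometrically embedded in the compact metric space $Z$, their roots converge, $\ttt^n\to\ttt$ in the Hausdorff sense, and $m^n\to m$ weakly. Convergence for $\dGHP$ means convergence in some $Z$. In this situation $|x\wedge y|=\frac12(|x|+|y|-d(x,y))$ depends continuously on the points and on the root, and $\theta_x=\{y:|x\wedge y|\ge|x|\}$.

Suppose that finite measures $\alpha^n$ on $\ttt^n$ converge weakly to $\alpha$, and that $x_n\in\ttt^n$ converges to $x$. Let $y$ be a strict ancestor of $x$ and, for large $n$, let $y_n$ be the ancestor of $x_n$ at height $|y|$. Then $y_n\to y$, and the Portmanteau theorem gives
\begin{equation}\label{eq:port}
\limsup_{n\to\infty}\alpha^n(\theta_{x_n})\le\alpha(\theta_x)\le\liminf_{n\to\infty}\alpha^n(\theta_{y_n}).
\end{equation}

\begin{lemma}\label{lem:cont}
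Let $\cT^n=(\ttt^n,m^n)$ converge to $\cT=(\ttt,m)$ in $Z$.
\begin{compactenum}
\item[$(i)$] For all $\lambda>0$, $\nu^n_\lambda\to\nu_\lambda$ weakly, $Y^n(\lambda)\to Y(\lambda)$, and $u^n_\lambda(x_n)\to u_\lambda(x)$ whenever $x_n\to x$.
\item[$(ii)$] If subtrees $\tts^n\subset\ttt^n$ converge to a subtree $\tts\subset\ttt$, then the traces on them converge in $Z$.
\item[$(iii)$] For all $h>0$, $\cT^n_h$ converges to $\cT_h$ in $Z$.
\end{compactenum}
\end{lemma}
\pf We have $\nu^n_\lambda\le m^n_\lambda$. Let $\alpha$ be the weak limit of $\nu^n_\lambda$ along a subsequence. Along it, \eqref{eq:int} shows that $u^n_\lambda(x_n)\to v(x):=1-\int|x\wedge y|\,\alpha(dy)$ whenever $x_n\to x$. Therefore $\alpha=v\,m_\lambda$, and $v=u_\lambda$ by Lemma \ref{lem:elem}. This proves $(i)$.

The projection of $x$ onto $\tts$ is the unique nearest point of $\tts$. So $\pi_{\tts^n}x_n\to\pi_\tts x$ whenever $x_n\to x$. By $(i)$ and Lemma \ref{lem:trace}~$(iii)$, $m^n[\tts^n]_\lambda=\pi_{\tts^n}\nu^n_\lambda/u^n_\lambda$ converges to $m[\tts]_\lambda$ for every $\lambda$. This identifies all limit points of $m^n[\tts^n]$ and proves $(ii)$.

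By $(i)$ and the first inequality in \eqref{eq:port}, every limit point of a sequence $x_n\in T^n_h$ lies in $T_h$. Conversely, let $x\in T_h\setminus\{\rho\}$ and let $y$ be a strict ancestor of $x$. Then $u(y)>u(x)$, because $\nu(\theta_x)>0$. By the second inequality in \eqref{eq:port}, $\liminf\chi^n(y_n)\ge u(y)\nu(\theta_x)>h$. So $y$ is a limit of points of $T^n_h$, and so is $x$. Thus $T^n_h\to T_h$, and $(iii)$ follows from $(ii)$.\cqfd

\subsection{Compactness and density}\label{sec:compact}

\noindent\textbf{Proof of Theorem \ref{thm:space}~$(i)$.} Suppose that $\delta(\cT,\cT')=0$. For each $p$, the set of isomorphisms from $\cT_{1/p}$ onto $\cT'_{1/p}$ is nonempty. It is finite, since a tree of finite type has finitely many root-preserving isometries. By Lemma \ref{lem:erased}~$(iii)$, an isomorphism at level $p+1$ restricts to one at level $p$, so K\"onig's lemma provides a compatible sequence of them. By Lemma \ref{lem:erased}~$(ii)$ it extends to an isometry between the spans of the supports. This isometry preserves $\bn$ by the uniqueness in Proposition \ref{prop:proj}. Hence $\delta$ is a distance. The second assertion follows from Lemmas \ref{lem:erased}~$(iii)$ and \ref{lem:cont}~$(iii)$.\cqfd

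We state the extraction argument for general subtrees, as it is used again in Section \ref{sec:era}.

\begin{proposition}\label{prop:extract}
For each $n$, let $\cT^n$ be a trapped tree and let $(\tts^n_p)_{p\ge1}$ be an increasing sequence of subtrees of finite type of $\{u^n>0\}$, such that $\chi^n\le1/p$ outside $\tts^n_p$. Suppose that for each $p$, the number of leaves of $\tts^n_p$, its height and $\ms{m^n[\tts^n_p]}$ are bounded in $n$. Then there are isometric embeddings of the trees $\bigcup_p\tts^n_p$ into $\ell^1$, subtrees of finite type $\tts_1\subset\tts_2\subset\cdots\subset\ell^1$, and a trapped tree $\cT$ on the closure of their union, such that along a subsequence:
\begin{compactenum}
\item[$(a)$] for every $p$, $(\tts^n_p,m^n[\tts^n_p])$ converges to $(\tts_p,m[\tts_p])$ in a compact subset of $\ell^1$;
\item[$(b)$] $\delta(\cT^n,\cT)\to0$.
\end{compactenum}
\end{proposition}
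\pf Let $k_p$ bound the number of leaves of $\tts^n_p$, and set $\tts^n_0=\{\rho^n\}$. Then $\tts^n_p$ is obtained from $\tts^n_{p-1}$ by grafting $k_p$ segments in turn, some of which may have length zero. Following Aldous \cite{Al1}, we send the root to $0$ and draw the $j$-th segment of the whole list in the direction of the $j$-th basis vector of $\ell^1$. For fixed $p$, all the $\tts^n_p$ then lie in one compact set. By a diagonal extraction, the base points and the lengths of all segments converge, and so do the measures $m^n[\tts^n_p]$. We obtain increasing trees $\tts_p$ of finite type, with measures $m^p$. Each is the trace of the next by Lemma \ref{lem:cont}~$(ii)$. Proposition \ref{prop:proj} gives $\cT$ satisfying $(a)$.

Let $h>1/p$. Then $T^n_h\subset\tts^n_p$. By Lemmas \ref{lem:erased}~$(iii)$ and \ref{lem:cont}~$(iii)$, $\cT^n_h$ converges to the $h$-erasure of $(\tts_q,m^q)$, for every $q\ge p$. So the tree $T_h\cap\tts_q$ does not depend on $q\ge p$. Since $\bigcup_q\tts_q$ contains all strict ancestors of all points, we get $T_h\subset\tts_p$. Hence $\cT^n_h\to\cT_h$, which proves $(b)$.\cqfd

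\noindent\textbf{Proof of Theorem \ref{thm:space}~$(ii)$ and $(iii)$.} The admittance of $\cT$ is that of $\cT_1$. So Lemma \ref{lem:cont}~$(i)$ shows that
\begin{equation}\label{eq:Ycont}
\cT\mapsto Y(\lambda)\ \text{ is continuous on $\bX$, for every $\lambda>0$.}
\end{equation}
In particular $\ms\nu=Y(1)$ is continuous. If $\ms{\nu^n}\le M$, then Proposition \ref{prop:extract} applies to $\tts^n_p=T^n_{1/p}$, by Lemmas \ref{lem:erased}~$(i)$ and \ref{lem:trace}~$(i)$. This proves $(ii)$.

We prove $(iii)$ in three approximation steps. First, $\cT_h\to\cT$ as $h\to0$, by Lemma \ref{lem:erased}~$(iii)$. So it suffices to approximate an elementary tree $(\ttt,m)$, and we may assume that $m\ne0$.

Second, $m$ is a weak limit of finite sums $\sum_jw_j\delta_{(x_j,s_j)}$ with $0<s_j<1$ and $\max_jw_j\to0$. Graft at each $x_j$ an edge of length $s_j/w_j$, with a mass $w_j/(1-s_j)$ of mark $0$ at its tip, and put no other mass on the tree. The admittance of the $j$-th edge is $w_j\phi_{s_j}(\lambda)$, so the trace on $\ttt$ is the given sum. On that edge, $\chi\le w_j$. By Lemmas \ref{lem:erased}~$(iii)$ and \ref{lem:cont}~$(iii)$, these trees converge to $(\ttt,m)$ in $\bX$.

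It thus remains to treat $m=\mu\otimes\delta_0$, where $\mu$ consists of finitely many atoms. Round the lengths between consecutive atoms, leaves and branch points to multiples of $\eps$, and subdivide the tree into edges of length $\eps$. Attach $\lfloor\mu(\{x\})/\eps^2\rfloor$ further edges of length $\eps$ to each atom $x$, and give every vertex the mass $\eps^2\deg/2$. This is the tree of a simple random walk with total jump rate $2\eps^{-3}$. The subdivided edges carry a total mass $O(\eps)$, so this tree converges to $(\ttt,m)$ for $\dGHP$ as $\eps\to0$. We conclude by Lemma \ref{lem:cont}~$(iii)$.\cqfd

\section{Convergence of trapped Brownian motions}\label{sec:proc}

\subsection{Construction and basic properties}\label{sec:constr}

In the elementary case, the clock $A$ is the sum of the additive functional $\int L_r(x)\,m(dx\times\{0\})$ and of the holding times described after Definition \ref{def:process}. Indeed, an exponential time $H$ of mean $s/(1-s)$ satisfies $s^{-1}\bE[1-e^{-\lambda H}]=\phi_s(\lambda)$. Since $B$ is recurrent and $m\ne0$, we have $A_r\to\infty$ and $\tau_t<\infty$.

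\begin{lemma}\label{lem:process}
Let $(\ttt,m)$ be nonzero and elementary.
\begin{compactenum}
\item[$(i)$] $X_{\be_\lambda}$ has law $\nu_\lambda/Y(\lambda)$, and $\ell_{\be_\lambda}$ is exponential with rate $Y(\lambda)$.
\item[$(ii)$] For every subtree $\tts$, the pair $(\pi_\tts(X),\ell)$ is distributed as the trapped Brownian motion of $(\tts,m[\tts])$ together with its local time at the root.
\end{compactenum}
\end{lemma}
\pf By \eqref{eq:clock}, $\bP(\tau_{\be_\lambda}>r\,|\,B)=\exp(-\int L_r\,dm_\lambda)$. So $\tau_{\be_\lambda}$ is the lifetime of $B$ killed by the additive functional with Revuz measure $m_\lambda$. The killed process has Dirichlet form $Q_\lambda$. By \eqref{eq:EL}, its Green function satisfies $G(\rho,x)=u_\lambda(x)/Y(\lambda)$. It dies at a point with law $G(\rho,x)m_\lambda(dx)$, and its total local time at $\rho$ is exponential with mean $G(\rho,\rho)$. This is $(i)$.

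Let $C_1,\dots,C_k$ be the components of $\ttt\setminus\tts$, attached at $\sigma_1,\dots,\sigma_k$. Let $\gamma(r)$ be the time spent by $B$ in $\tts$ before time $r$, or $L_r(\rho)$ if $\tts=\{\rho\}$. By It\^o's excursion theory, $\pi_\tts(B_r)=B^0_{\gamma(r)}$, where $B^0$ is a Brownian motion on $\tts$ whose local times satisfy $L^0_{\gamma(r)}=L_r$ on $\tts$. Moreover, the excursions of $B$ into $C_i$, indexed by the local time at $\sigma_i$, are those of a Brownian motion on $C_i\cup\{\sigma_i\}$, and these $k$ excursion processes and $B^0$ are independent.

Let $S^i(l)$ be the amount added to $A$ by the excursions into $C_i$ up to local time $l$. The $S^i$ are independent subordinators, possibly killed, and they are independent of $B^0$. By $(i)$ applied to $C_i\cup\{\sigma_i\}$, we have $\bE[e^{-\lambda S^i(l)}]=e^{-lY_{C_i}(\lambda)}$. Let $A^0=A\circ\gamma^{-1}$, where $\gamma^{-1}$ is the right-continuous inverse. Then $A^0$ is the sum of the clock of $m|_{\tts\times[0,1]}$ and of the terms $S^i(L^0_\cdot(\sigma_i))$. Given $B^0$, it has independent increments and satisfies \eqref{eq:clock} with $m[\tts]$. Its inverse is $\gamma\circ\tau$, which proves $(ii)$.\cqfd

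Now let $\cT$ be any nonzero trapped tree. By Lemma \ref{lem:process}~$(ii)$ and Kolmogorov's theorem, the processes of the trees $\cT_{1/p}$ can be coupled so that each is the projection of the next and they share the same $\ell$. For each $t$, their positions increase along an ancestral line, so they converge to a point $X_t\in T^*$ \cite[Lem.~2.15]{DW}. This is the process of Definition \ref{def:process}. For an elementary tree, the two definitions agree at almost every time. By Lemmas \ref{lem:process}~$(i)$ and \ref{lem:trace}~$(i)$,
\begin{equation}\label{eq:lawe}
X_\be\ \text{has law }\nu/\ms\nu,\quad\text{and}\quad\ell_\be\ \text{is exponential with rate }\ms\nu .
\end{equation}

\begin{lemma}\label{lem:cvproc}
Let $(\ttt^n,m^n)$ converge to $(\ttt,m)$ in $Z$, with $m\ne0$ and a bounded number of leaves. Then $(X^n,\ell^n)\to(X,\ell)$ in law in $L^0$, and for finite-dimensional marginals at all times outside a countable set. If $\int_{U\times[0,1]}s^{-1}dm=\infty$ for every nonempty open $U\subset\ttt$, then $X$ is continuous and $X^n\to X$ in law in the Skorokhod topology.
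\end{lemma}
\pf Suppose first that $\ttt$ is not a point. Since the number of leaves is bounded, the length measures converge weakly. Moreover, the length of a ball of radius $r\le\operatorname{diam}\ttt^n+1$ in $\ttt^n$ lies between two positive multiples of $r$, uniformly for large $n$. Under such convergence and uniform volume bounds, Croydon, Hambly and Kumagai \cite[Thm 1.3]{CHK} prove the following: $B^n\to B$ in law, the local times $L^n$ are equicontinuous in probability in the space variable, and $L^n_\cdot(x_n)\to L_\cdot(x)$ jointly with $B^n$ for any finite family of sequences $x_n\to x$. Their common embedding may be replaced by ours. Indeed, along subsequences the two differ in the limit by a root-preserving isometry of $\ttt$, and such an isometry preserves the law of $(B,L)$.

It follows that $B^n$, $L^n(\rho^n)$ and the variables $\int L^n_r\,dm^n_\lambda$ converge jointly in law. By \eqref{eq:clock} and the conditional independence of increments, $(A^n_r)_{r\in\mathbb Q_+}$ converges in law in $[0,\infty]^{\mathbb Q_+}$, jointly with $B^n$ and $L^n(\rho^n)$. By Skorokhod's theorem we may assume that these convergences hold a.s. By monotonicity, $\tau^n_t\to\tau_t$ at every continuity point $t>0$ of $\tau$. Hence $(X^n_t,\ell^n_t)\to(X_t,\ell_t)$ at these points. This proves the first assertion, since $\tau$ has at most countably many jumps and at most countably many fixed times of discontinuity.

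For $r<r'$, the function $L_{r'}-L_r$ is positive on a nonempty open set. Given $B$, the clock is constant and finite on $[r,r']$ with probability at most $\exp(-\int(L_{r'}-L_r)s^{-1}dm)$. Under the last hypothesis this vanishes, so $A$ is strictly increasing as long as it is finite. Then $\tau$ is continuous with $\tau_0=0$, and $\tau^n\to\tau$ locally uniformly. This proves the second assertion.

If $\ttt$ is a point, the assertions about $X^n$ are trivial. For $\ell^n$, we attach a massless segment of unit length to each root. By Lemma \ref{lem:process}~$(ii)$ this does not change the law of $\ell^n$, and the previous case applies.\cqfd

\subsection{Proof of Theorem \ref{thm:cont} and of its consequences}\label{sec:pfcont}

We need two lemmas. The first says that erasure hardly affects the overlaps.

\begin{lemma}\label{lem:overlap}
For every nonzero trapped tree and every $h>0$,
\[
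\bE\Big[1\wedge\big(|\xi_1\wedge\xi_2|-|\pi_h\xi_1\wedge\pi_h\xi_2|\big)\Big]\le\sqrt h/\ms\nu .
\]
\end{lemma}
\pf The difference vanishes unless $\xi_1$ and $\xi_2$ lie in the same component $C$ of $T^*\setminus T_h$. By the computation in \eqref{eq:energy}, its integral over $C\times C$ against $\nu\otimes\nu$ is $\int_C(u(\sigma_C)-u)\,d\nu\le u(\sigma_C)\nu(C)$. Letting $x\in C$ tend to $\sigma_C$ in the inequality $\chi(x)<h$, we get $u(\sigma_C)\nu(C)\le h$. By \eqref{eq:lawe}, the expectation is therefore at most
\[
\ms\nu^{-2}\sum_C\nu(C)\min\big(\nu(C),u(\sigma_C)\big)\le\ms\nu^{-2}\sqrt h\sum_C\nu(C).\tag*{$\blacksquare$}
\]

\begin{lemma}\label{lem:reconstr}
The law of the overlap array determines a nonzero trapped tree.
\end{lemma}
\pf We adapt the reconstruction argument of Gromov \cite[Ch.~$3\frac12$]{Gro}. For $\nu$-a.e.\ $x$, every strict ancestor $y$ of $x$ has $\nu(\theta_y)>0$. Hence $|\xi_i|=\sup_{j\ne i}|\xi_i\wedge\xi_j|$ a.s., and the array also determines the heights of the sample.

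Suppose that the arrays of $\cT$ and $\cT'$ have the same law, and couple them so that they are equal. Almost surely, the map $\xi_i\mapsto\xi_i'$ extends to a root-preserving isometry between the closed spans of the samples, which are the closed spans of the supports of $\nu$ and $\nu'$. By the law of large numbers for empirical measures, this isometry maps the law of $(X_\be,\be,\ell_\be)$ to its counterpart for $\cT'$. We fix one such isometry and identify the two trees.

By \eqref{eq:lawe}, $\nu=\nu'$, so $T_h=T'_h$. Weighting by $\lambda e^{-(\lambda-1)\be}$, we see that $(X_{\be_\lambda},\ell_{\be_\lambda})$ has the same law for both trees. By Lemma \ref{lem:process}~$(i)$, $\cT_h$ and $\cT'_h$ have the same measures $\nu_\lambda$. So they are equal by Lemma \ref{lem:elem}, and $\delta(\cT,\cT')=0$.\cqfd

\noindent\textbf{Proof of Theorem \ref{thm:cont}.} Assume $(a)$. For each $h$, $\cT^n_h$ converges to $\cT_h$ in some compact space. The numbers of leaves are bounded, by Lemma \ref{lem:erased}~$(i)$ and Theorem \ref{thm:space}~$(ii)$. Lemma \ref{lem:cvproc} then gives $(b)$ and the two additional assertions.

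Assume $(b)$. Convergence in law in $L^0$ implies that $(\be,\pi_h(X^n_\be),\ell^n_\be)$ converges in law. In particular $\ms{\nu^n}\to\ms\nu$ by \eqref{eq:lawe}. It also follows that the arrays formed with the points $\pi_h\xi^n_i$ converge in law, for each $h$. By Lemma \ref{lem:overlap} they approximate $\mathcal R^n$ as $h\to0$, uniformly in $n$. This proves $(c)$.

Assume $(c)$. By \eqref{eq:lawe}, $\ms{\nu^n}\to\ms\nu\in(0,\infty)$. By Theorem \ref{thm:space}~$(ii)$, the sequence $(\cT^n)$ is precompact and its limit points are nonzero. Since $(a)$ implies $(c)$, the array of any limit point has the law of $\mathcal R$. By Lemma \ref{lem:reconstr}, that limit point is $\cT$. This proves $(a)$.\cqfd

\noindent\textbf{Proof of Corollary \ref{cor:class}.} The first assertion follows from Theorems \ref{thm:space}~$(ii)$ and \ref{thm:cont}, and the last one is Lemma \ref{lem:reconstr}. For the second, Theorem \ref{thm:space}~$(iii)$ gives simple random walks with $\cT^n\to\cT$. Normalising them multiplies their lengths and local times by $\ms{\nu^n}\to1$, which does not affect the convergence of the arrays.\cqfd

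\noindent\textbf{Proof of Proposition \ref{prop:UI}.} For any trapped tree, $Y(\lambda)\le Q_\lambda(u)$, with equality at $\lambda=1$. Both sides are differentiable in $\lambda$, so $Y'(1)=\int(1-s)u^2\,dm$. As $Y(1)=Q_1(u)$, we get from \eqref{eq:energy} that
\[
Y(1)-Y'(1)=\ms\nu^2\,\bE|\xi_1\wedge\xi_2|+\int s\,u^2\,dm .
\]
The functions $Y^n$ are concave and converge pointwise to $Y$ by \eqref{eq:Ycont}. So the left-hand side is continuous on $\bX$. Since the $\cT^n$ are trap-free, $\cT$ is trap-free iff $\bE|\xi^n_1\wedge\xi^n_2|\to\bE|\xi_1\wedge\xi_2|$. These nonnegative variables converge in law by Theorem \ref{thm:cont}, so this is equivalent to uniform integrability.\cqfd

\section{Speed measures and mass erasure}\label{sec:era}

We use the following results of Duquesne and Winkel.
\begin{compactenum}
\item[\textbf{E1}:] Each $\era_h$ is Gromov--Prokhorov continuous, and Gromov--Prokhorov convergence implies weak convergence of the height measures \cite[Thm 4.21]{DW}.
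\item[\textbf{E2}:] An element of $\bT^*$ is determined by its erasures \cite[Lem.~4.28]{DW}.
\item[\textbf{E3}:] For convergence in the sense of mass erasure, $\bT^*$ is Polish, the total mass is continuous, and $\era_h\mu\to\mu$ as $h\to0$. A subset is precompact iff the total masses are bounded on it and, for each $h$, so are the heights of the $T_{\mu,h}$ \cite[Thm 4.32]{DW}.
\item[\textbf{E4}:] On a Gromov--Prokhorov precompact set, $\mu(\{x:d(x,T_{\mu,h})>\eps\})\to0$ uniformly as $h\to0$, for each $\eps>0$ \cite[Cor.~4.36]{DW}.
\end{compactenum}

\smallskip
Let $\mu$ be a speed measure. Then $\nu=u\mu$ has the same null sets as $\mu$. So $\cF$ and $Q_1$ depend only on $\mu$, and so does the minimiser $u$. This is the uniqueness of $\cT(\mu)$. Next, $-u'(y)=\nu(\theta_y)\le u(y)\mu(\theta_y)$. For every ancestor $z$ of $x$ with $u(z)>0$, this gives
\begin{equation}\label{eq:ulow}
u(x)\ge u(z)\exp\Big(-\int_{\geo{z,x}}\mu(\theta_y)\,dy\Big).
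\end{equation}
Taking $z=\pi_{T_{\mu,h}}x$ and using $1-e^{-a}\le1\wedge a$, we obtain \eqref{eq:bounds}. Note also that $\Delta_h(\mu)$ is nondecreasing in $h$.

The tree $\tts=T_{\mu,h}$ lies in $\{u>0\}$, and we claim that
\begin{equation}\label{eq:defect}
m[\tts]_1\le\pi_\tts\mu,\qquad\ms{m[\tts]}=\ms\mu-\Delta_h(\mu)\qquad\text{and}\qquad\int s\,dm[\tts]\le\Delta_h(\mu).
\end{equation}
The first two statements follow from Lemma \ref{lem:trace}~$(i)$. For the third, let $C$ be a component of $T^*\setminus\tts$. The test function $f=1$ gives $Y_C(\lambda)\le\lambda\mu(C)$. Dividing by $\lambda$ and letting $\lambda\to0$, we get $\int(1-s)^{-1}\eta_C(ds)\le\mu(C)$. Thus $\int s\,\eta_C(ds)\le\mu(C)-\ms{\eta_C}$, and we sum over $C$.

\smallskip
\noindent\textbf{Proof of Theorem \ref{thm:era}~$(i)$.} Let $\cT^n=\cT(\mu^n)$ and $\tts^n_p=T^n_{\mu^n,1/p}$. Outside $\tts^n_p$ we have $\chi^n(x)\le\mu^n(\theta_x)<1/p$. By \textbf{E3} and \eqref{eq:defect}, Proposition \ref{prop:extract} applies to any subsequence. Let $\cT$ and $(\tts_p)$ be as given there, and write $\pi_p=\pi_{\tts_p}$. Extracting again, we may assume that $\Delta_{1/p}(\mu^n)\to D_p$ and that $\pi_{\tts^n_p}\mu^n$ converges weakly, for each $p$. The limits are consistent under projections, so they are the projections $\pi_p\mu'$ of a measure $\mu'$ on $T^*$.

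We first check that $\mu'$ is a copy of $\mu$. Let $x\in\tts_q$ satisfy $\mu'(\theta_x)>1/p$. By \eqref{eq:port}, each strict ancestor of $x$ is a limit of points of $\tts^n_p$, so $x\in\tts_p$. Hence $\mu'(\theta_x)\le1/p$ for all $x\in T^*\setminus\tts_p$. In particular $\mu'$ has no atom on $\partial T$. For $h>1/p$ we get $\era_h\mu'=\era_h\pi_p\mu'$, and likewise $\era_h\mu^n=\era_h\pi_{\tts^n_p}\mu^n$. By \textbf{E1}, $\era_h\mu^n\to\era_h\mu'$ for all $h$. By \textbf{E2} we may identify $\mu'$ with $\mu$. Passing to the limit in \eqref{eq:defect},
\begin{equation}\label{eq:defect2}
m[\tts_p]_1\le\pi_p\mu,\qquad\ms{m[\tts_p]}=\ms\mu-D_p\qquad\text{and}\qquad\int s\,dm[\tts_p]\le D_p .
\end{equation}
Moreover, by Lemma \ref{lem:trace}~$(i)$ and monotone convergence,
\begin{equation}\label{eq:mono}
\ms{m[\tts_p]}=\int\frac{\nu(dx)}{u(\pi_px)}\ \xrightarrow[p\to\infty]{}\ \ms m\qquad\text{if }\nu(\{u=0\})=0 .
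\end{equation}

Suppose that \eqref{eq:NT} holds, so that $D_p\to0$. By \eqref{eq:defect2}, $\pi_p\nu=u\,m[\tts_p]_1$ is within $D_p$ of $u\,\pi_p\mu$ in total variation. Letting $p\to\infty$, we get $\nu=u\mu$. Hence $\nu(\{u=0\})=0$, and $m_1$ is the restriction of $\mu$ to $\{u>0\}$. By \eqref{eq:defect2} and \eqref{eq:mono}, $\ms m=\ms\mu$, so $m_1=\mu$. By the last assertion of Proposition \ref{prop:proj}, $\int s\,d\bn=\lim_p\int su\,dm[\tts_p]=0$. Thus $\mu$ is a speed measure and $\cT=\cT(\mu)$. As the subsequence was arbitrary, $\cT(\mu^n)\to\cT(\mu)$.

Conversely, suppose that $\mu$ is a speed measure and that $\cT(\mu^n)\to\cT(\mu)$. Then $\cT$ is isomorphic to $\cT(\mu)$, so $\nu(\{u=0\})=0$ and $\ms m=\ms\mu$. By \eqref{eq:defect2} and \eqref{eq:mono}, $D_p\to0$. If \eqref{eq:NT} failed, there would be $\eps>0$ and a subsequence $(n_j)$ with $\Delta_{1/j}(\mu^{n_j})\ge\eps$. Starting from this subsequence, monotonicity in $h$ would give $D_p\ge\eps$ for all $p$, a contradiction.\cqfd

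\noindent\textbf{Proof of Theorem \ref{thm:era}~$(ii)$ and $(iii)$.} We have already proved \eqref{eq:bounds}. The measure $\mu^n=\era_{1/n}\mu$ lives on a tree of finite type, so it is a speed measure by Lemma \ref{lem:elem}. It converges to $\mu$ by \textbf{E3}. For all $r$, it gives $\{|x|>r\}$ no more mass than $\mu$ does \cite[Prop.~3.19]{DW}, and $\mu^n(\theta_y)=(\mu(\theta_y)-1/n)_+$. By \eqref{eq:bounds},
\[
\Delta_h(\mu^n)\le\min\Big(\int(1\wedge h|x|)\,\mu(dx),\ \int\mathbf 1_{\{\mu(\theta_y)<h+1/n\}}\,\mu(\theta_y)^2\,dy\Big).
\]
So \eqref{eq:NT} holds under either hypothesis of $(ii)$. By $(i)$, $\mu$ is a speed measure and
\begin{equation}\label{eq:approx}
\cT(\mu)=\lim_{n\to\infty}\cT(\era_{1/n}\mu).
\end{equation}

Under the hypothesis of $(iii)$, \eqref{eq:NT} holds by \eqref{eq:bounds}, and $(\mu^n)$ is precompact in $\bT^*$ by \textbf{E3}. If $\mu^n\to\mu$, then $(i)$ gives $\cT(\mu^n)\to\cT(\mu)$. Conversely, suppose that $\cT(\mu^n)\to\cT(\mu)$. By $(i)$, any limit point $\mu'$ of $(\mu^n)$ is a speed measure with $\cT(\mu')=\cT(\mu)$. Comparing the measures $m$, we get $\mu'=\mu$.\cqfd

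\noindent\textbf{Proof of Theorem \ref{thm:era}~$(iv)$.} By \textbf{E1} and $(iii)$, $\cT(\mu^n)\to\cT(\mu)$. Let $M$ bound the total masses. Given $h$, choose $H$ such that $\mu^n(\{|x|>H\})\le h/2$ for all $n$. Let $x\ne\rho^n$ belong to $T^n_{\mu^n,h}$. Then $|x|\le H$, and $\theta_x$ carries a mass at least $h/2$ at heights at most $H$. By \eqref{eq:ulow}, $\chi^n(x)\ge h':=e^{-2MH}h/2$. Thus $T^n_{\mu^n,h}\subset T^n_{h'}$, where $h'$ does not depend on $n$.

Since $\nu^n\le\mu^n$ and $\ms{\nu^n}\to\ms\nu>0$, it follows from \textbf{E4} and \eqref{eq:lawe} that $d(X^n_\be,\pi_{h_n}X^n_\be)\to0$ in probability, for every sequence $h_n\to0$. The same is true for $X$. We equip $L^0$ with the distance $\int e^{-t}(1\wedge d(w_t,w'_t))\,dt$. By Theorem \ref{thm:cont}~$(b)$, if $h_n\to0$ slowly enough, there are metrics on $T^n_{h_n}\sqcup T_{h_n}$ for which the Prokhorov distance between the laws of $\pi_{h_n}(X^n)$ and $\pi_{h_n}(X)$ tends to $0$. We extend them to $T^n\sqcup T$ by gluing, glue all these spaces along $T$, and take the completion. In the resulting space, $X^n\to X$ in law in $L^0$.\cqfd

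\begin{remark}\label{rem:full}
If a speed measure $\mu$ has full support in $T$, the condition for Skorokhod convergence in Theorem \ref{thm:cont} holds for $\cT(\mu)$ and every $h$. Indeed, let $U\subset T_h$ be open and nonempty. If $\mu(U)>0$, the integral is infinite because $s=0$ there. Otherwise some component $C$ of $T^*\setminus T_h$ is attached to $U$. A function with $f(\sigma_C)=1$ and $\int f'^2dy\le K$ is at least $\frac12$ within distance $1/(4K)$ of $\sigma_C$, and $\mu$ charges that part of $C$. Hence $\int s^{-1}\eta_C(ds)=\lim_{\lambda\to\infty}Y_C(\lambda)=\infty$.\cq
\end{remark}

\section{Application to random trees}\label{sec:appl}

By Theorem \ref{thm:era}~$(iii)$ and \textbf{E3}, the map $\mu\mapsto\cT(\era_h\mu)$ is continuous on $\bT^*$. By \eqref{eq:approx}, $\cT(\mu)$ is therefore a Borel function of $\mu$ on the class described in Theorem \ref{thm:era}~$(ii)$.

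\begin{lemma}\label{lem:random}
Let $\mu^n$ be random elements of $\bT$ that converge in law in $\bT^*$ to $\mu$, and suppose that $\mu$ belongs a.s.\ to the class described in Theorem \ref{thm:era}~$(ii)$. Let $D^n_h$ be the right-hand side of \eqref{eq:bounds} for $\mu^n$. If $\lim_{h\to0}\limsup_n\bP(D^n_h>\eps)=0$ for all $\eps>0$, then $\cT(\mu^n)\to\cT(\mu)$ in law.
\end{lemma}
\pf Every subsequence has a further subsequence along which $(\mu^n,(D^n_{1/p})_{p\ge1})$ converges in law in $\bT^*\times[0,\infty]^{\mathbb N}$. By Skorokhod's theorem we may assume that it converges a.s. The limits $D_p$ are nonincreasing in $p$ and tend to $0$ in probability, hence a.s. So \eqref{eq:NT} holds a.s., and Theorem \ref{thm:era}~$(i)$ applies.\cqfd

\subsection{Galton--Watson and L\'evy forests}

Let $\mu^n$ be measured Galton--Watson forests with exponential edge lengths, satisfying assumptions \textbf{A1}--\textbf{A5} of \cite[Sec.~5.4]{DW}, and let $Z^n_r$ be their population size at height $r$. We use the following facts. There are $a_n\to\infty$ such that $Z^n_r/a_n\to Z_r$ in law for each $r$, where $Z$ is a (sub)critical continuous-state branching process started from $x_0>0$. The forests have no mass at the root. By \cite[Thm 5.20]{DW}, they converge in law in $\bT^*$ to the standard L\'evy forest $\mu\in\bT$, and $\ms{\mu^n}$ converges in law to $\ms\mu$, which is distributed as $\int_0^\infty Z_r\,dr\in(0,\infty)$. The Grey condition is not assumed. When $Z$ has bounded variation, there is no Gromov--Prokhorov convergence.

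\smallskip
\noindent\textbf{Proof of Theorem \ref{thm:appl}~$(i)$.} Let $g_n$ be the Laplace transform at $1$ of the mass of a single tree of the $n$-th forest. Then $\bE[g_n^{Z^n_0}]=\bE[e^{-\ms{\mu^n}}]$ has a positive limit. As $Z^n_0/a_n\to x_0$, there is $c$ such that $g_n\ge e^{-c/a_n}$ for large $n$. By the regenerative branching property \cite[Thm 5.10]{DW},
\[
\liminf_{n\to\infty}\bE\big[e^{-\mu^n(\{|x|>r\})}\big]=\liminf_{n\to\infty}\bE\big[g_n^{Z^n_r}\big]\ge\bE\big[e^{-cZ_r}\big].
\]
The right-hand side tends to $1$ as $r\to\infty$. Since $D^n_h\le hr\ms{\mu^n}+\mu^n(\{|x|>r\})$, Lemma \ref{lem:random} applies.\cqfd

\subsection{Uniform trees with given degrees}

Consider a uniform rooted tree on $n$ vertices with prescribed numbers of children $d^n_1\ge\dots\ge d^n_n$, and set $\sigma_n^2=\sum_id^n_i(d^n_i-1)$. Assume that $d^n_1/n\to0$, that the number of leaves tends to infinity, and that $d^n_i/\sigma_n\to\vartheta_i$ for each $i$, where either $\sum_i\vartheta_i^2<1$ or $\sum_i\vartheta_i=\infty$. Give the edges length $\sigma_n/n$, let $\mu^n$ be the probability measure proportional to the degrees, and re-root the tree at a point sampled from $\mu^n$. The associated process is the stationary simple random walk with total jump rate $2n(n-1)/\sigma_n$.

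\smallskip
\noindent\textbf{Proof of Theorem \ref{thm:appl}~$(ii)$.} The atoms of $\mu^n$ tend to $0$ uniformly. By \cite[Thm 1.1]{BR}, the unrooted measured trees converge in law, in the Gromov--Prokhorov sense, to the inhomogeneous continuum random tree with parameters $(\vartheta_i)$. The convergence persists when each tree is rooted at a point sampled from its measure. We conclude by Skorokhod's theorem and Theorem \ref{thm:era}~$(iv)$. In this case the walks also converge in $L^0$ without any projection.\cqfd

\subsection{Random recursive trees}

In the random recursive tree, each new vertex is attached to a uniformly chosen earlier one. Ordering children by birth, we view it as a subtree of the Ulam--Harris tree with unit edge lengths. Let $\mu^n$ be the uniform probability on its first $n$ vertices. The associated walk crosses each adjacent edge at rate $n$. Let $\mu$ be the random probability measure on the boundary under which the mass of each vertex is divided among its children by an independent uniform stick-breaking. It is known that a.s.\ $\mu^n(\theta_v)\to\mu(\theta_v)$ for every vertex $v$; see \cite{EGW,GM}. Since $\mu$ sits at infinite height, there is no Gromov--Prokhorov limit, and the limit process is on the boundary at almost every time.

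\smallskip
\noindent\textbf{Proof of Theorem \ref{thm:appl}~$(iii)$.} In a recursive tree with $N$ vertices, the sizes $N_i$ of the subtrees of the root are distributed as the cycle lengths of a uniform permutation of $N-1$ objects. Given their sizes, these subtrees are again recursive trees. Hence $\bE\sum_iN_i(N_i-1)=\frac12(N-1)(N-2)\le\frac12N(N-1)$. Let $N_v=n\mu^n(\theta_v)$. By induction, $\bE\sum_{|v|=j}N_v(N_v-1)\le2^{-j}n^2$. Moreover, $\sum_{v\ne\rho}N_v$ is the sum of the heights of the vertices, and its mean is at most $n\log n$. Therefore
\begin{equation}\label{eq:rrt}
\bE\sum_{|v|>k}\mu^n(\theta_v)^2\le2^{-k}+\frac{\log n}n .
\end{equation}
By Fatou's lemma, $\int\mu(\theta_y)^2dy=\sum_{v\ne\rho}\mu(\theta_v)^2<\infty$ a.s. In particular $\max_{|v|=k}\mu(\theta_v)\to0$ as $k\to\infty$, and $\mu\in\bT^*$.

For each $k$ we have $\sum_{|v|=k}\mu(\theta_v)=1$, so the convergence $\mu^n(\theta_v)\to\mu(\theta_v)$ holds in $\ell^1$ on each level, by Scheff\'e's lemma. Thus, for each $h$, the sets $\{v:\mu^n(\theta_v)>h\}$ eventually lie in a fixed finite set, and $\era_h\mu^n\to\era_h\mu$ a.s. Finally, each level contributes at most $h$ to the second bound in \eqref{eq:bounds}. So $D^n_h\le kh+\sum_{|v|>k}\mu^n(\theta_v)^2$ for every $k$. By \eqref{eq:rrt}, Lemma \ref{lem:random} applies.\cqfd

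\end{document}
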